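\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[hscale=.7, vscale=.8]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true, citecolor={blue}]{hyperref}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\rt}{\varnothing}
\newcommand{\Kf}{K_{\mathrm{fix}}}
\newcommand{\Ka}{K_{\mathrm{avg}}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\hist}{hist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\title{The Exact Size of Optimal Confidence Sets\\ for the Root of a Randomly Growing Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

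\begin{abstract}
The first node of a randomly growing tree can be located, with error probability $\epsilon$, inside a set whose size does not depend on the size of the tree. We determine the smallest possible size of such a set, up to a factor $1+o(1)$ as $\epsilon\to0$, for every shape exchangeable preferential attachment model other than the path. With $L=\log(1/\epsilon)$, the answer is $\frac{e^2}{2\sqrt\pi}L^{-1/4}e^{2\sqrt L}$ for uniform attachment, and there is a similar explicit formula for uniform attachment on a $D$-regular tree. For linear preferential attachment it is $\frac2\pi e^{\pi/2}\epsilon^{-1}$. For attachment weights $d+\alpha$ with $\alpha>-1$, it is $\epsilon^{-1/(1+\alpha)}$ times a constant that we identify. Earlier results gave the logarithm of the size up to a constant factor in the first two cases and the exponent in the third. We also find the almost sure and expected asymptotic size of the confidence set of Crane and Xu, and the least expected size of any confidence set.
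\end{abstract}

\section{Introduction}

An infection or a rumor that passes from one individual to the next leaves behind a tree of transmissions. Suppose that an investigator sees the edges of this tree but not the order in which they appeared, and wants to find the individual with whom the process began, the \emph{root}. No single guess can be reliable, so the investigator draws up a list of candidates that contains the root with probability at least $1-\epsilon$. The cost of following up is the length of the list.

\citet{crane2021} showed how to draw up the list when the growth process is \emph{shape exchangeable}, a class that includes uniform attachment and linear preferential attachment. They compute the conditional probability that each node is the root and report the most probable nodes. Their bounds on the size of this set come from a comparison with other procedures, and are far from the truth. In this paper we analyze the conditional root probabilities directly and obtain the exact first-order size, both of their set and of the best possible one.

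\subsection{Literature review}

\citet{shah2011} introduced rumor centrality to estimate the source of a diffusion on a regular tree. \citet{bubeck2017} discovered that confidence sets of bounded size exist and asked how the optimal size depends on $\epsilon$; \citet{khim2017} treated regular trees. The closest results to ours are those of \citet{addario2024}, for uniform attachment and regular trees, and of \citet{contat2024}, for linear preferential attachment. Procedures based on particular centrality scores are analyzed by \citet{banerjee2022}, \citet{banerjee2023} and \citet{coll2026}. In the physics literature, \citet{timar2020} studied the size of the optimal set by simulation, and their fits anticipate the exponents proved here. Section~\ref{sec:previous} gives precise statements.

\subsection{Summary of Results}

Let new nodes attach to a node of degree $d$ with probability proportional to $\phi(d)$. Let $\Kf(\epsilon)$ be the least $K$ such that, for every $n$, some set of at most $K$ nodes computed from the unlabeled tree with $n$ nodes contains the root with probability at least $1-\epsilon$. Table~\ref{tab:main} compares our results for $\Kf(\epsilon)$ with the best earlier ones known to us. Theorems~\ref{thm:ua} and~\ref{thm:pa} contain the full statements, which also cover sets of random size.

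\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|}
\hline
$\phi(d)$ & Earlier bounds & This paper, up to a factor $1+o(1)$\\
\hline
$1$ & $\exp(\Theta(\sqrt L))$ & $\frac{e^2}{2\sqrt\pi}\,L^{-1/4}\exp(2\sqrt L)$\\
\hline
$D-d$, \ $D\ge3$ & $\exp(\Theta(\sqrt L))$ & $\frac{e^{2\kappa}}{\sqrt{2(D-2)\kappa}}\,\exp(2\sqrt{\kappa L})$\\
\hline
$d$ & $\epsilon^{-1+o(1)}$ & $\frac2\pi e^{\pi/2}\,\epsilon^{-1}$\\
\hline
$d+\alpha$, \ $\alpha>-1$ & $\le\epsilon^{-\frac{2+\alpha}{1+\alpha}+o(1)}$ \ ($\alpha\geq0$) & $C_\alpha\,\epsilon^{-\frac1{1+\alpha}}$\\
\hline
\end{tabular}
\caption{The optimal size $\Kf(\epsilon)$ as $\epsilon\to0$. Here $L=\log(1/\epsilon)$ and $\kappa=1-\frac{\log(D-1)}{D-2}$, and $C_\alpha\in(0,\infty)$ is given in Theorem~\ref{thm:pa}.}
\label{tab:main}
\end{table}

\subsection{Summary of Approach}

As the tree grows, the conditional root probabilities converge to a random distribution $p$ on the nodes of an infinite tree. The optimal error for a given size increases with $n$, so the limit governs all sample sizes. The problem is then to count the nodes with $p(v)\ge\tau$ as $\tau\to0$.

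Under uniform attachment, these nodes lie about $\sqrt{\log(1/\tau)}$ generations from the root. A saddle point computation shows that the expected number of them in a small subtree is proportional to the fraction of the tree that the subtree occupies. The fractions sum to one however the early history turned out, so the count is asymptotically deterministic. We prove that the probability of an unusually large count is much smaller than $\epsilon$.

Under preferential attachment, the nodes in question are mostly neighbors of a few hubs, and the count is a random multiple of a power of $\tau$. This agrees with the insight of \citet{contat2024} that a root of small degree should be sought next to a node of large degree. Here the main work is a moment bound that holds uniformly in $n$.

The paper is organized as follows. Section~\ref{sec:model} sets up the problem, Section~\ref{sec:approach} constructs the limit, and Section~\ref{sec:size} derives the main theorems from two counting propositions. The supplementary sections contain the proofs of those propositions and the evaluation of the constant for $\phi(d)=d$.

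\subsection{Notation}

We name nodes by words: the root is $\rt$, and $ui$ is the $i$th child of $u$ in order of arrival. We write $|u|$ for the generation of $u$, $\pa(u)$ for its parent, and $u\preceq v$ if $v$ is $u$ or a descendant of $u$. The number of nodes $v\succeq u$ in $\T_n$ is $n_u$. The letter $C$ denotes a finite constant that may change from line to line. It may depend on the model and on the order of a moment, but not on $n$, $\epsilon$ or $t$. We write $f\sim g$ if $f/g\to1$, and
\[
y_n(\epsilon)\simeq f(\epsilon)\qquad\text{if}\qquad \lim_{\epsilon\to0}\,\limsup_{n\to\infty}\,\bigl|y_n(\epsilon)/f(\epsilon)-1\bigr|=0 .
\]

\section{Model and Problem Definition}\label{sec:model}

\subsection{Shape exchangeable growth processes}

The tree $\T_1$ is a single node and $\T_2$ is an edge. For $n\geq2$, we obtain $\T_{n+1}$ by joining a new node to a node $v$ of $\T_n$, chosen with probability proportional to $\phi(\deg(v,\T_n))$. The process is shape exchangeable if any two histories that lead to the same unlabeled tree are equally likely. By \citet[Theorem~4]{crane2021}, these are the processes with $\phi(d)=\max(\alpha+\beta d,0)$, where either $\beta\ge0$ and $\alpha>-\beta$, or $\beta<0$ and $\alpha=-D\beta$ for an integer $D\ge2$.

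We exclude $D=2$, for which the tree is a path (see Remark~\ref{rem:path}). In all other cases $\alpha+2\beta>0$, and after rescaling
\[
\phi(d)=\max(1-2\gamma+\gamma d,\,0),\qquad \gamma:=\frac{\beta}{\alpha+2\beta}.
\]
Uniform attachment has $\gamma=0$, and uniform attachment on the $D$-regular tree has $\gamma=-1/(D-2)$. The weights $d+\alpha$ give $\gamma=1/(2+\alpha)\in(0,1)$, with $\gamma=1/2$ for linear preferential attachment.

\subsection{Inference Problem}

A \emph{confidence set} at time $n$ is a rule $\cC$, possibly randomized, that selects a set of nodes of a tree with $n$ nodes and is equivariant in law under relabeling. Its \emph{error} is $\Pb(\rt\notin\cC(\T_n))$.

Let $\#\hist(\T_n,v)$ be the number of orderings of the nodes that begin with $v$ and in which every initial segment is connected. Let $p_n(v)$ be proportional to $\#\hist(\T_n,v)$ and sum to one. We use two facts from \citet[Propositions~3 and~5]{crane2021}; the second goes back to \citet{shah2011}. First, $p_n(v)$ is the conditional probability that $v$ is the root given the randomly relabeled tree. Thus, for every $g\ge0$ that is invariant under isomorphisms of rooted trees,
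\begin{equation}\label{eq:bayes}
\E\, g(\T_n,\rt)=\E\sum_v p_n(v)\,g(\T_n,v).
\end{equation}
In particular, the error of $\cC$ is $\E\sum_{v\notin\cC}p_n(v)$. Second,
\begin{equation}\label{eq:ratio}
\frac{p_n(v)}{p_n(\pa(v))}=\frac{n_v}{n-n_v}.
\end{equation}

We study three notions of size. The first is $\Kf(\epsilon)$, the least $K$ such that at every time $n$ some confidence set has error at most $\epsilon$ and never has more than $K$ nodes. The second is
\[
\Ka(\epsilon):=\sup_n\,\inf\{\E\,\#\cC(\T_n): \cC\text{ has error at most }\epsilon\}\le\Kf(\epsilon).
\]
The third is the size of the set $B_\epsilon(\T_n)$ of Crane and Xu. This is the smallest set of the form $\{v:p_n(v)\ge\tau\}$ with $p_n$-mass at least $1-\epsilon$. It has error at most $\epsilon$, and it is computed without knowledge of $\gamma$.

\subsection{Previous work on the size of the confidence set}\label{sec:previous}

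Put $L=\log(1/\epsilon)$. \citet{bubeck2017} proved that $\Kf(\epsilon)$ lies between $\exp(\Omega(\sqrt L))$ and $\exp(O(L/\log L))$ for uniform attachment, and between $\Omega(1/\epsilon)$ and $O(L^2/\epsilon^4)$ for linear preferential attachment. \citet[Lemma~6 and Corollary~7]{crane2021} transferred these upper bounds, and the bound $O(1/\epsilon)$ of \citet{khim2017} for regular trees, to their own set. In their result, a bound evaluated at $\delta\epsilon$ holds with asymptotic probability at least $1-\delta$.

\citet{addario2024} proved $\Kf(\epsilon)=\exp(\Theta(\sqrt L))$ for uniform attachment and for regular trees, leaving the constant in the exponent undetermined. \citet{contat2024} proved that the optimal size is $\epsilon^{-1+o(1)}$ for $\phi(d)=d$. For $\phi(d)=d+\alpha$ with $\alpha\ge0$, \citet{banerjee2022} showed that the budget required by Jordan centrality is $\epsilon^{-(2+\alpha)/(1+\alpha)+o(1)}$.

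\citet{timar2020} fitted the curve $0.43\exp(2\sqrt L)$ to the simulated mean size of the most probable set under uniform attachment. For $\phi(d)=d+\alpha$ they observed a power law, with exponent close to $1/(1+\alpha)$ when $\alpha$ is near $-1$. Our theorems confirm the constant $2$, show that the prefactor is in fact of order $L^{-1/4}$, and establish the exponent $1/(1+\alpha)$ for all $\alpha>-1$.

\section{Approach}\label{sec:approach}

\subsection{Limiting subtree proportions}

We use the description of the tree by nested urns, as in \citet{bubeck2017} and \citet{janson2019}. In a Chinese restaurant with parameters $(\gamma,\theta)$, the first customer opens a table. When $\ell\ge1$ customers occupy $k$ tables, the next one joins a given table of $j$ customers with probability $(j-\gamma)/(\ell+\theta)$, and opens a new table with probability $(\theta+k\gamma)/(\ell+\theta)$.

Place an independent restaurant at each node $u$, with $\theta_\rt=1-2\gamma$ and $\theta_u=1-\gamma$ for $u\ne\rt$. Each new node starts as a customer at $\rt$. If it opens the $i$th table at $u$, it becomes the child $ui$. If it joins the $i$th table, it moves on to the restaurant at $ui$. The restaurant at $u$ then has $n_u-1$ customers, and its $i$th table has $n_{ui}$. For $n\geq2$, the probability that node $n+1$ attaches to $v$ telescopes to $\phi(\deg(v,\T_n))/(n-2\gamma)$, so this construction generates $(\T_n)$.

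Let $\U$ be the set of words that eventually appear, and put $X_{n,u}=n_u/n$, which is zero before $u$ appears. By \citet[Theorem~3.2]{pitman2006}, each restaurant produces an exchangeable partition, and almost surely $X_{n,u}\to X_u>0$ for all $u\in\U$, where
\begin{equation}\label{eq:sticks}
X_\rt=1,\qquad X_{ui}=X_uP_{ui},\qquad P_{ui}=V_{ui}\prod_{j<i}(1-V_{uj}),\qquad V_{ui}\sim\mathrm{Beta}(1-\gamma,\theta_u+i\gamma).
\end{equation}
The variables $V_{ui}$ are independent, $\sum_iP_{ui}=1$, and $P_{u1}$ is a size-biased pick from $(P_{ui})_i$. On the $D$-regular tree the root has $D$ children, other nodes have $D-1$, and the last $V_{ui}$ equals one. We call $X_u$ the \emph{mass} of $u$.

For $u\neq\rt$ we have $P_{u1}\sim\mathrm{Beta}(1-\gamma,1)$, so for every $h\ge0$,
\begin{equation}\label{eq:intensity}
\E\sum_ih(P_{ui})=(1-\gamma)\int_0^1h(x)\,x^{-1-\gamma}\,dx .
\end{equation}
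Taking $h(x)=x^2$ gives $(1-\gamma)/(2-\gamma)\le2/3$. Hence
\begin{equation}\label{eq:squares}
\E\sum_{|u|=k}X_u^2\le(2/3)^{k-1}\quad(k\geq1),\qquad \E\sum_{u\in\U}X_u^2\le4 .
\end{equation}
For $\eta\in(0,1)$, let $A_\eta=\{u:X_u\ge\eta\}$, and let $\partial A_\eta$ be the set of nodes outside $A_\eta$ whose parent is in $A_\eta$. By \eqref{eq:squares}, $A_\eta$ is almost surely a finite subtree, and therefore $\sum_{c\in\partial A_\eta}X_c=1$. Splitting the tree into heavy nodes and light subtrees is also the starting point of \citet{addario2024}.

\subsection{Limiting conditional root probabilities}

Guided by \eqref{eq:ratio}, define
\[
w(v)=\prod_{\rt\prec z\preceq v}\frac{X_z}{1-X_z},\qquad Z=\sum_{v\in\U}w(v),\qquad p(v)=\frac{w(v)}Z .
\]

\begin{lemma}\label{lem:limit}
Almost surely, $Z<\infty$ and $\sum_v|p_n(v)-p(v)|\to0$.
\end{lemma}

\begin{proof}
Define $w_n$ from $X_{n,\cdot}$ in the same way, so that $p_n\propto w_n$. If $X_{n,z}\le1/3$, then the sum of $w_n$ over the children of $z$ is at most $w_n(z)X_{n,z}/(1-X_{n,z})\le w_n(z)/2$. Consequently, if $X_{n,c}\le1/3$, then
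\begin{equation}\label{eq:geometric}
\sum_{v\succeq c}w_n(v)\le2w_n(c)\le3\,w_n(\pa(c))\,X_{n,c}.
\end{equation}
The same bound holds for $w$. Summing it over $c\in\partial A_{1/4}$ shows that $Z<\infty$.

Fix $\eta\le1/4$. Scheff\'e's lemma, applied to the children of each of the finitely many nodes of $A_\eta$, gives $\sum_{c\in\partial A_\eta}|X_{n,c}-X_c|\to0$. For large $n$, \eqref{eq:geometric} therefore applies to all $c\in\partial A_\eta$, and
\[
\limsup_n\sum_{v\notin A_\eta}w_n(v)\le3\sum_{c\in\partial A_\eta}w(\pa(c))X_c\le3\sum_{v\notin A_\eta}w(v).
\]
The right side tends to zero with $\eta$. Since $w_n\to w$ pointwise, $w_n\to w$ in $\ell^1$.
\end{proof}

Let $R_n(K)$ be the $p_n$-mass left after removing the $K$ most probable nodes, and let $N_n(\tau)=\#\{v:p_n(v)\ge\tau\}$. Define $R(K)$ and $N(\tau)$ in the same way from $p$. By Lemma~\ref{lem:limit}, almost surely $R_n(K)\to R(K)$ and $\limsup_nN_n(\tau)\le N(\tau)$. Put $\err(K)=\E R(K)$.

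\subsection{From the limit to finite trees}

The monotonicity in the next lemma was observed by \citet{bubeck2017}.

\begin{lemma}\label{lem:monotone}
The least error of a confidence set with at most $K$ nodes at time $n$ is $\E R_n(K)$, and it increases to $\err(K)$. Hence $\Kf(\epsilon)=\min\{K:\err(K)\le\epsilon\}$. The infimum in the definition of $\Ka(\epsilon)$ is also nondecreasing in $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:bayes}, the best rule takes the $K$ most probable nodes, with ties broken at random. Given a rule at time $n+1$, define one at time $n$ as follows: simulate one more step of growth, which requires only the degrees, apply the given rule, and discard the new node. The error is unchanged and the size does not increase. This gives both monotonicity claims, and bounded convergence identifies the limit.
\end{proof}

Clearly $\#B_\epsilon(\T_n)>K$ whenever $R_n(K)>\epsilon$. The next lemma gives a bound in the other direction, although $B_\epsilon$ includes all tied nodes.

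\begin{lemma}\label{lem:ties}
If $\delta\in(0,1)$ and $R_n(K)\le\delta\epsilon$, then $\#B_\epsilon(\T_n)\le K/(1-\delta)$.
\end{lemma}

\begin{proof}
Suppose that $m=\#B_\epsilon(\T_n)>K$, and let $\tau$ be the least value of $p_n$ on $B_\epsilon(\T_n)$. By minimality, the nodes with $p_n(v)\le\tau$ have mass greater than $\epsilon$, so $m\tau+R_n(m)>\epsilon$. Thus $\delta\epsilon\ge R_n(K)\ge(m-K)\tau+R_n(m)>(1-K/m)\epsilon$.
\end{proof}

\section{Size of the Confidence Set}\label{sec:size}

\subsection{Uniform attachment and regular trees}

Let $\gamma\le0$ and put $a=-\gamma\in[0,1]$. Define
\[
\kappa=\int_0^1\frac{x\,dx}{a+x},\qquad
M(t)=\begin{cases}\dfrac{1}{2\sqrt\pi}\,t^{-1/4}e^{2\sqrt t},&a=0,\\[2ex] \sqrt{\dfrac a{2\kappa}}\;e^{2\sqrt{\kappa t}},&a>0,\end{cases}
\qquad \Psi(\epsilon)=e^{2\kappa}M\Bigl(\log\frac1\epsilon\Bigr).
\]
Thus $\kappa=1$ for uniform attachment, and $\kappa=1-\log(D-1)/(D-2)$ on the $D$-regular tree.

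\begin{theorem}\label{thm:ua}
For uniform attachment, and for uniform attachment on the $D$-regular tree with $D\ge3$, as $\epsilon\to0$,
\[
\Kf(\epsilon)\sim\Ka(\epsilon)\sim\sup_n\E\,\#B_\epsilon(\T_n)\sim\Psi(\epsilon).
\]
Moreover, $\#B_\epsilon(\T_n)\simeq\Psi(\epsilon)$ almost surely, and $\E\,\#B_\epsilon(\T_n)\simeq\Psi(\epsilon)$.
\end{theorem}

In these models $B_\epsilon$ is therefore optimal to first order among all confidence sets, including those that use the value of $\gamma$. The theorem rests on the following proposition, proved in Sections~\ref{sec:mean}--\ref{sec:count}.

\begin{proposition}\label{prop:ua}
Let $\gamma\le0$.
\begin{enumerate}
\item[(a)] For every $\delta>0$ and all large $t$, $\Pb\bigl(N(e^{-t})>(1+\delta)M(t)\bigr)\le e^{-2t}$.
\item[(b)] Almost surely, $N(e^{-t})\sim M(t)$ as $t\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:ua}]
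Fix $x\in(0,1)$. Put $L=\log(1/\epsilon)$, $t_\pm=L+(2\sqrt\kappa\pm x)\sqrt L$ and $k_\pm=\lfloor e^{\pm2x}\Psi(\epsilon)\rfloor$. Since $2\sqrt{\kappa t_\pm}=2\sqrt{\kappa L}+2\kappa\pm x\sqrt\kappa+o(1)$, we have
\begin{equation}\label{eq:tpm}
M(t_\pm)\sim e^{\pm x\sqrt\kappa}\,\Psi(\epsilon),\qquad e^{-t_\pm}M(t_\pm)=\epsilon\exp\bigl(\mp x\sqrt L+o(\sqrt L)\bigr).
\end{equation}
As $\kappa\le1$, the ratios $k_+/M(t_+)$ and $M(t_-)/k_-$ converge to limits greater than one. Grouping nodes by the value of $p$ gives
\begin{align*}
R(k_+)&\le\ind\{N(e^{-t_+})>k_+\}+\sum_{j\ge0}e^{-t_+-j}N(e^{-t_+-j-1}),\\
R(k_-)&\ge e^{-t_-}\bigl(N(e^{-t_-})-k_-\bigr).
\end{align*}
Because $M(t+1)/M(t)\to1$, we have $\sum_{j\geq0}e^{-t-j}M(t+j+1)=O(e^{-t}M(t))$. Also, Proposition~\ref{prop:ua}(a) and the trivial bound $N(\tau)\le1/\tau$ give $\E N(e^{-t})\le3M(t)$ for large $t$. Proposition~\ref{prop:ua} and \eqref{eq:tpm} now yield, as $\epsilon\to0$,
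\begin{equation}\label{eq:window}
\err(k_+)=o(\epsilon),\qquad R(k_+)/\epsilon\to0\ \text{ a.s.},\qquad R(k_-)/\epsilon\to\infty\ \text{ a.s.}
\end{equation}

By Lemma~\ref{lem:monotone}, $\Kf(\epsilon)\le k_+$ for small $\epsilon$. Conversely, let $\cC$ have error at most $\epsilon$ at time $n$. Then $\epsilon\ge\E[R_n(k_-)\ind\{\#\cC\le k_-\}]$, so for every $y>0$,
\[
\Pb(\#\cC\le k_-)\le1/y+\Pb\bigl(R_n(k_-)<y\epsilon\bigr).
\]
Letting $n\to\infty$, then $\epsilon\to0$, then $y\to\infty$ shows that $\Ka(\epsilon)\ge(1-o(1))k_-$. Since $x$ is arbitrary, $\Kf\sim\Ka\sim\Psi$.

The almost sure statement follows from \eqref{eq:window}, the convergence $R_n(K)\to R(K)$, and Lemma~\ref{lem:ties} with the observation preceding it. By Fatou's lemma, it implies $\liminf_n\E\,\#B_\epsilon(\T_n)\ge(1-o(1))\Psi(\epsilon)$.

For the matching upper bound we use Markov's inequality, in the manner of \citet[Lemma~6]{crane2021}. For $\delta,y\in(0,1)$ and every $n$, Lemma~\ref{lem:monotone} gives $\Pb\bigl(R_n(\Kf(\delta\epsilon y))>\delta\epsilon\bigr)\le y$. By Lemma~\ref{lem:ties}, $\#B_\epsilon(\T_n)$ exceeds $\Kf(\delta\epsilon y)/(1-\delta)$ with probability at most $y$. Integrating this bound on the quantiles,
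\[
\sup_n\E\,\#B_\epsilon(\T_n)\le\frac1{1-\delta}\int_0^1\Kf(\delta\epsilon y)\,dy\sim\frac{\Psi(\epsilon)}{1-\delta}.
\]
The last step is dominated convergence: $\Psi(\delta\epsilon y)/\Psi(\epsilon)$ tends to one, and it is at most $(\delta y)^{-1/2}$ for small $\epsilon$. Finally let $\delta\to0$.
\end{proof}

\subsection{Preferential attachment}

Let $\gamma\in(0,1)$ and put $\nu=\gamma/(1-\gamma)$, so that $\nu=1/(1+\alpha)$ when $\phi(d)=d+\alpha$. By \citet[Theorem~3.8 and Lemma~3.11]{pitman2006}, the number of tables occupied by $\ell$ customers, divided by $\ell^\gamma$, converges to a positive limit, almost surely and in every $L^q$ with $q<\infty$. This limit equals $\Gamma(1-\gamma)\lim_{x\to0}x^\gamma\#\{i:P_{ui}\ge x\}$. Hence, almost surely,
\begin{equation}\label{eq:Delta}
\Delta_v:=\lim_{x\to0}x^\gamma\,\#\{i:X_{vi}\ge x\}=\lim_{n\to\infty}\frac{\deg(v,\T_n)}{\Gamma(1-\gamma)\,n^\gamma}\in(0,\infty).
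\end{equation}
All constants in this regime are moments of the random variable
\[
S=\sum_{v\in\U}p(v)^\gamma\Delta_v .
\]

\begin{theorem}\label{thm:pa}
Let $\gamma\in(0,1)$. Then $S$ is positive and has finite moments of all orders, and as $\epsilon\to0$,
\begin{align*}
\Kf(\epsilon)&\sim\bigl(\E S^{1/\gamma}\bigr)^{\nu}\,(\nu/\epsilon)^\nu,&
\Ka(\epsilon)&\sim(\E S)^{1+\nu}\,(\nu/\epsilon)^\nu,\\
\#B_\epsilon(\T_n)&\simeq S^{1+\nu}\,(\nu/\epsilon)^\nu\quad\text{a.s.},&
\E\,\#B_\epsilon(\T_n)&\simeq\E\bigl[S^{1+\nu}\bigr]\,(\nu/\epsilon)^\nu .
\end{align*}
Every moment of $\epsilon^\nu\,\#B_\epsilon(\T_n)$ is bounded uniformly in $n$ and $\epsilon$. For linear preferential attachment, $\E S^2=\frac2\pi e^{\pi/2}$, and therefore
\[
\Kf(\epsilon)\sim\frac{2e^{\pi/2}}{\pi\,\epsilon},\qquad \E\,\#B_\epsilon(\T_n)\simeq\frac{2e^{\pi/2}}{\pi\,\epsilon}.
\]
\end{theorem}

The counting result needed here is proved in Section~\ref{sec:pa-count}.

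\begin{proposition}\label{prop:pa}
Let $\gamma\in(0,1)$, and put $Q_n=\sup_{\tau>0}\tau^\gamma N_n(\tau)$ and $Q=\sup_{\tau>0}\tau^\gamma N(\tau)$. For every $q\ge1$, $\sup_n\E Q_n^q<\infty$ and $\E Q^q<\infty$. Almost surely, $\tau^\gamma N(\tau)\to S$ as $\tau\to0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:pa}]
We have $0<S\le Q$, which gives the first claim. The $i$th largest value of $p$ is at most $(Q/i)^{1/\gamma}$ and is asymptotic to $(S/i)^{1/\gamma}$. Summing over $i>K$,
\begin{equation}\label{eq:Rpa}
R(K)\le\nu Q^{1/\gamma}K^{-1/\nu},\qquad R(K)\sim\nu S^{1/\gamma}K^{-1/\nu}\quad\text{a.s.}
\end{equation}
Dominated convergence gives $\err(K)\sim\nu\,\E[S^{1/\gamma}]K^{-1/\nu}$, and the formula for $\Kf$ follows from Lemma~\ref{lem:monotone}.

Let $\mu(\tau)=\sum_vp(v)\ind\{p(v)\le\tau\}$. By Proposition~\ref{prop:pa}, as $\tau\to0$,
\begin{equation}\label{eq:threshold}
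N(\tau)\sim S\tau^{-\gamma},\qquad\sum_v\min(p(v),\tau)=\int_0^\tau N(y)\,dy\sim(1+\nu)S\tau^{1-\gamma},\qquad\mu(\tau)\sim\nu S\tau^{1-\gamma}.
\end{equation}
Domination by $Q$ allows us to take expectations in all three relations. By Lemma~\ref{lem:limit}, the $p_n$-mass of $\{v:p_n(v)<\tau\}$ has limit superior at most $\mu(\tau)$.

Fix $\delta>0$ and define $\tau$ by $(1+\delta)\nu S\tau^{1-\gamma}=\epsilon$. For small $\epsilon$ we have $\mu(\tau)<\epsilon$, so
\[
\limsup_n\#B_\epsilon(\T_n)\le N(\tau)\sim S^{1+\nu}\bigl((1+\delta)\nu/\epsilon\bigr)^\nu .
\]
The matching lower bound follows from \eqref{eq:Rpa}, since $\#B_\epsilon(\T_n)>K$ whenever $R_n(K)>\epsilon$. This proves the almost sure statement.

For finite $n$, the $p_n$-mass of $\{v:p_n(v)<\tau\}$ is at most $\int_0^\tau N_n(y)\,dy\le(1+\nu)Q_n\tau^{1-\gamma}$. Choosing $\tau$ to make this equal to $\epsilon$ gives
\[
\#B_\epsilon(\T_n)\le Q_n\tau^{-\gamma}=Q_n^{1+\nu}\bigl((1+\nu)/\epsilon\bigr)^\nu .
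\]
This proves the uniform moment bounds. The statement for $\E\,\#B_\epsilon(\T_n)$ follows by uniform integrability.

For $\Ka$, take the deterministic threshold given by $(1+\delta)\nu\,\E[S]\,\tau^{1-\gamma}=\epsilon$. For small $\epsilon$ and large $n$, the set $\{v:p_n(v)\ge\tau\}$ has error at most $\epsilon$, and its expected size has limit superior at most $\E N(\tau)$. By the monotonicity in Lemma~\ref{lem:monotone},
\[
\Ka(\epsilon)\le\E N(\tau)\sim(\E S)^{1+\nu}\bigl((1+\delta)\nu/\epsilon\bigr)^\nu .
\]
Conversely, every $\cC$ with error at most $\epsilon$ satisfies $\epsilon+\tau\,\E\,\#\cC\ge\E\sum_v\min(p_n(v),\tau)$. Take $\nu\,\E[S]\,\tau^{1-\gamma}=\epsilon$, let $n\to\infty$, and use \eqref{eq:threshold}. This gives $\Ka(\epsilon)\ge(1-o(1))\E[S]\,\tau^{-\gamma}$, which is the required lower bound.

The value of $\E S^2$ for $\gamma=1/2$ is computed in Section~\ref{sec:constant}.
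\end{proof}

\begin{remark}\label{rem:path}
When $D=2$, the $j$th node of the path has $\binom{n-1}{j-1}$ histories. Hence $\max_vp_n(v)=O(n^{-1/2})$, and no confidence set of bounded size exists. This case and Theorems~\ref{thm:ua} and~\ref{thm:pa} exhaust the shape exchangeable preferential attachment models.
\end{remark}

\section{Discussion}

The two regimes differ in what the observed tree says about the difficulty of the problem. For $\gamma\le0$, almost every tree requires the same number of candidates to first order, and a data-dependent size gains nothing. For $\gamma>0$, the number depends on the tree through $S$. The asymptotic sizes of the best set of fixed size, of $B_\epsilon$ on average, and of the best set on average are then $(\nu/\epsilon)^\nu\|S\|_q^{1+\nu}$ with $q=1/\gamma$, $q=1/(1-\gamma)$ and $q=1$, respectively. Our formula for $\Kf$ in this regime is in closed form only for $\gamma=1/2$.

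We do not prove rates of convergence, and the formulas should not be used as numerical approximations at conventional levels. For example, under uniform attachment $\Psi(0.01)\approx104$, whereas \citet{crane2021} report a simulated mean size of about $30$. Second-order terms would be useful for this reason. It also remains open to find the optimal size for sublinear attachment, where \eqref{eq:ratio} no longer describes the conditional root probabilities.

\clearpage

\setcounter{section}{0}
\setcounter{equation}{0}
\setcounter{theorem}{0}
\def\theequation{S\arabic{equation}}
\def\thesection{S\arabic{section}}
\def\thetheorem{S\arabic{theorem}}

\begin{center}
\Large{Supplementary material}
\end{center}

\section{The expected count in a subtree}\label{sec:mean}

In Sections~\ref{sec:mean}--\ref{sec:count} we assume $\gamma=-a\le0$. For $u\neq\rt$ and $s,t\ge0$, define
\[
Y_u(s,t)=\#\Bigl\{v\succeq u:\ \sum_{u\prec z\preceq v}\Bigl(s+\log\frac{X_u}{X_z}\Bigr)\le t\Bigr\},\qquad F(s,t)=\E Y_u(s,t).
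\]
The variable $Y_u(s,t)$ depends only on $(V_z)_{z\succ u}$. Its law does not depend on $u$, and it is nonincreasing in $s$. When $s=\log(1/X_u)$, it counts the nodes $v\succeq u$ with $\prod_{u\prec z\preceq v}X_z\ge e^{-t}$.

\begin{lemma}\label{lem:mean}
As $t\to\infty$, $F(s,t)\sim e^{-s}M(t)$ uniformly for $0\le s\le11\log t$.
\end{lemma}

\begin{proof}
Let $s=s(t)$ be any function with values in this range. Apply \eqref{eq:intensity} in each generation, substitute $x=e^{-y}$, and number the generations backwards. This gives
\[
F(s,t)=\sum_{k\ge0}\int_{(0,\infty)^k}\ind\Bigl\{\sum_{j=1}^kjy_j\le t-ks\Bigr\}\prod_{j=1}^k(1+a)e^{-ay_j}\,dy_j .
\]
We tilt each integral exponentially. Let $E_1,E_2,\ldots$ be independent standard exponential variables, and put
\[
\lambda=\sqrt{\kappa/t},\qquad\xi_k=\sqrt\lambda\,(k-1/\lambda),\qquad m_k=\prod_{j=1}^k\frac{1+a}{a+j\lambda},\qquad U_k=\sum_{j=1}^k\frac{jE_j}{a+j\lambda}.
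\]
Since $\lambda ks=s+s\sqrt\lambda\,\xi_k$, we obtain
\begin{equation}\label{eq:tilt}
F(s,t)=e^{\lambda t-s}\sum_{k\ge0}m_k\,e^{-s\sqrt\lambda\,\xi_k}J_k,\qquad J_k=\E\bigl[e^{-\lambda(t-ks-U_k)}\ind\{U_k\le t-ks\}\bigr]\le1 .
\end{equation}
Note that $s\sqrt\lambda\to0$.

\emph{The factors $m_k$.} Put $b=a/\lambda$, $r=(1+a)/\lambda$ and $m_*=\Gamma(b+1)\,r^{-b}e^r/\sqrt{2\pi r}$. Then
\[
\frac{m_k}{m_*}=\sqrt{2\pi r}\;\frac{e^{-r}r^{b+k}}{\Gamma(b+k+1)},\qquad b+k=r+\xi_k\sqrt{\frac r{1+a}} .
\]
By Stirling's formula, $m_k/m_*\to\exp(-\xi^2/(2(1+a)))$ whenever $\xi_k\to\xi\in\mathbb R$. The sequence $(m_k)$ is log-concave. Comparing its values at $\xi_k\approx0$ and $\xi_k\approx\pm1$, we get, for large $t$ and all $k\ge0$,
\begin{equation}\label{eq:mk}
m_k\le Cm_*e^{-|\xi_k|/5}.
\end{equation}

\emph{The factors $J_k$.} For $k\geq1$, let $g_k$ be the density of $\lambda^{3/2}(U_k-t)$. Then
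\[
J_k=\sqrt\lambda\int_0^\infty e^{-x}g_k\bigl(-\lambda^{3/2}ks-\sqrt\lambda\,x\bigr)\,dx .
\]
Suppose that $k\ge1/(2\lambda)$. For small $\lambda$, at least $1/(5\lambda)$ integers $j$ lie in $[1/(4\lambda),1/(2\lambda)]$, and each has $j/(a+j\lambda)\ge1/(6\lambda)$. Hence the characteristic function of $g_k$ at $y$ has modulus at most
\[
(1+\lambda y^2/36)^{-1/(10\lambda)}\le(1+y^2/360)^{-1}.
\]
By Fourier inversion, $g_k\le C$, so $J_k\le C\sqrt\lambda$.

Now let $\xi_k\to\xi$. Comparing sums with integrals, and using $\kappa/\lambda^2=t$,
\[
\E U_k=t+\frac{\xi_k}{1+a}\lambda^{-3/2}+O(\lambda^{-1}),\qquad\operatorname{Var}U_k\sim\sigma^2\lambda^{-3},\qquad\sigma^2:=\int_0^1\frac{x^2\,dx}{(a+x)^2}.
\]
Each summand of $\lambda^{3/2}U_k$ is exponential with mean at most $\sqrt\lambda$, so Lyapunov's central limit theorem applies. By the bound on the characteristic function, $g_k$ converges uniformly to the normal density with mean $\xi/(1+a)$ and variance $\sigma^2$. As $\lambda^{3/2}ks\to0$,
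\[
\frac{J_k}{\sqrt\lambda}\to\frac1{\sqrt{2\pi\sigma^2}}\exp\Bigl(-\frac{\xi^2}{2\sigma^2(1+a)^2}\Bigr).
\]

\emph{Summation.} The terms of \eqref{eq:tilt} with $k<1/(2\lambda)$ have $|\xi_k|>1/(2\sqrt\lambda)$. By \eqref{eq:mk} and $J_k\le1$, they contribute $o(m_*)$ to the sum. The other terms are at most $Cm_*\sqrt\lambda\,e^{-|\xi_k|/10}$, and the points $\xi_k$ have spacing $\sqrt\lambda$. By dominated convergence, the sum divided by $m_*$ tends to
\[
\int_{\mathbb R}\frac1{\sqrt{2\pi\sigma^2}}\exp\Bigl(-\frac{\xi^2}{2(1+a)}-\frac{\xi^2}{2\sigma^2(1+a)^2}\Bigr)d\xi=\Bigl(\frac{1+a}{\sigma^2+1/(1+a)}\Bigr)^{1/2}=\Bigl(\frac{1+a}{2\kappa}\Bigr)^{1/2}.
\]
The identity $\sigma^2+1/(1+a)=2\kappa$ comes from integrating the derivative of $x^2/(a+x)$ over $[0,1]$.

If $a=0$, then $m_*=\sqrt{\lambda/(2\pi)}\,e^{1/\lambda}$. If $a>0$, then $\kappa=1-a\log(1+1/a)$, and Stirling's formula gives $m_*\sim\sqrt{a/(1+a)}\,e^{\kappa/\lambda}$. Since $\lambda t=\kappa/\lambda=\sqrt{\kappa t}$, in both cases $e^{\lambda t}m_*\sqrt{(1+a)/(2\kappa)}\sim M(t)$.
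\end{proof}

\section{Moments of the count in a subtree}\label{sec:moments}

The next proof applies the moment argument of \citet{khasminskii1959} to a depth-first exploration of the tree. Let $D_0=1$ for uniform attachment and $D_0=D$ on the $D$-regular tree.

\begin{lemma}\label{lem:moments}
Let $s\ge1$ and $t\ge0$, and put $G=D_0(t+1)F(s,t)$. For every integer $m\ge1$,
\[
\E\,Y_u(s,t)^m\le m!\,G^{m-1}F(s,t).
\]
In particular, $\operatorname{Var}Y_u(s,t)\le2GF(s,t)$, and for $0\le\omega<1/G$,
\[
\E\,e^{\omega Y_u(s,t)}\le\exp\Bigl(\frac{\omega F(s,t)}{1-\omega G}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\le$ be the lexicographic order on $\{v:v\succeq u\}$, with ancestors before descendants. Let $I_v$ indicate that $v$ is counted by $Y_u(s,t)$, and let $\mathcal G_v$ be generated by the $V_z$ with $z\succ u$ and $z\le v$. By \eqref{eq:sticks}, $I_v$ is $\mathcal G_v$-measurable. We claim that
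\begin{equation}\label{eq:future}
\E\Bigl[\sum_{v'\ge v}I_{v'}\Bigm|\mathcal G_v\Bigr]\le G\qquad\text{on }\{I_v=1\}.
\end{equation}
On this event $|v|-|u|\le t$, because $s\ge1$. A node $v'\ge v$ lies either in the subtree of $v$, or in the subtree of a younger sibling of one of the at most $t$ nodes $z$ with $u\prec z\preceq v$.

The counted nodes in the subtree of $v$ are also counted by $Y_v(s,t)$, which is independent of $\mathcal G_v$. They contribute at most $F(s,t)$. On the $D$-regular tree, the same argument applies to each of the fewer than $D$ younger siblings of $z$.

Under uniform attachment, all the variables $V$ are uniform on $[0,1]$. Those attached to the younger siblings of $z$ and to their descendants are independent of $\mathcal G_v$. After renumbering the siblings from one, they define a copy of the tree \eqref{eq:sticks} with root $\pa(z)$. The mass of a node $v'$ in the copy is at least $X_{v'}/X_u$. Hence each counted node in these subtrees is counted by the version of $Y(s,t)$ built from the copy, and together they contribute at most $F(s,t)$. This proves \eqref{eq:future}.

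Finally, $Y_u(s,t)^m\le m!\sum_{v_1\le\cdots\le v_m}I_{v_1}\cdots I_{v_m}$. Take expectations, and use \eqref{eq:future} to sum out $v_m,v_{m-1},\ldots,v_2$ in turn. The last bound in the lemma follows by summing the exponential series.
\end{proof}

\section{Proof of Proposition~\ref{prop:ua}}\label{sec:count}

Let $t$ be large. Put $A=A_\eta$ with $\eta=t^{-4}$, and put $s_c=\log(1/X_c)>4\log t$ for $c\in\partial A$. Let $\mathcal H$ be generated by $A$ and the variables $V_{ui}$ with $u\in A$. For a fixed finite subtree $A'$, the event $\{A=A'\}$ depends only on the $V_{ui}$ with $u\in A'$. Therefore, given $\mathcal H$, the families $(V_z)_{z\succ c}$ for $c\in\partial A$ are independent and have their unconditional law. By \eqref{eq:squares},
\begin{equation}\label{eq:top}
\E\,\#A\le4t^8,\qquad\Pb(A\text{ meets generation }k)\le t^8(2/3)^{k-1}.
\end{equation}

\begin{proof}[Proof of (a)]
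Suppose that $c\in\partial A$, $v\succeq c$ and $p(v)\ge e^{-t}$. For $z\succeq c$ we have $X_z/(1-X_z)\le2X_z\le1/e$. Hence $e^{-t}\le p(c)\le2X_c$, so $s_c\le t+1$. Since $p(c)\le1$, we also have
\[
e^{-t}\le\prod_{c\prec z\preceq v}\frac{X_z}{1-X_z}.
\]
This product has at most $t$ factors, and $(1-\eta)^{-t}\le e$. So $\prod_{c\prec z\preceq v}X_z\ge e^{-t-1}$, that is, $v$ is counted by $Y_c(s_c,t+1)$. With $\mathcal L=\{c\in\partial A:s_c\le t+1\}$ and $\bar s_c=\min(s_c,10\log t)$, we conclude that
\begin{equation}\label{eq:upper}
N(e^{-t})\le\#A+\Sigma,\qquad\Sigma:=\sum_{c\in\mathcal L}Y_c(\bar s_c,t+1).
\end{equation}

Let $\mathcal E\in\mathcal H$ be the event that $\#A\le t^6$ and $\#\mathcal L\le t^8$, and let $k=\lfloor t^2\rfloor$. Each generation has at most $t^4$ nodes in $A$, so $\#A\le t^6$ unless $A$ meets generation $k$. On the $D$-regular tree, no node has more than $k$ children. Under uniform attachment, a node $u\in A$ can have more than $k$ children in $\mathcal L$ only if $\prod_{j\le k}(1-V_{uj})\ge e^{-t-1}$. This event is independent of $\{u\in A\}$, and it has probability at most $e^{t+1}2^{-k}$ by Markov's inequality. Thus \eqref{eq:top} gives
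\[
\Pb(\mathcal E^c)\le t^8(2/3)^{k-1}+4t^8e^{t+1}2^{-k}=o(e^{-2t}).
\]

On $\mathcal E$, Lemma~\ref{lem:mean} and the identity $\sum_{c\in\partial A}X_c=1$ give
\[
\sum_{c\in\mathcal L}F(\bar s_c,t+1)\le(1+o(1))M(t)\sum_{c\in\mathcal L}(X_c+t^{-10})\le(1+o(1))M(t),
\]
where the $o(1)$ terms are deterministic. For each summand of $\Sigma$, the constant $G$ of Lemma~\ref{lem:moments} is at most $Ct^{-3}M(t)$. Take $\omega=t^{3/2}/M(t)$, so that $\omega G\to0$ uniformly. By conditional independence and Lemma~\ref{lem:moments}, on $\mathcal E$,
\[
\Pb\bigl(\Sigma>(1+\delta/2)M(t)\bigm|\mathcal H\bigr)\le\exp\bigl(-(\delta/2-o(1))\,t^{3/2}\bigr)=o(e^{-2t}).
\]
Since $t^6=o(M(t))$, part (a) follows from \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of (b)]
Since $N(e^{-t})$ is monotone and $M(t+1)\sim M(t)$, it suffices to consider integer $t$. The upper bound follows from (a) and the Borel--Cantelli lemma.

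For the lower bound, let $\ell=\lceil t^{1/4}\rceil$, and call $c\in\partial A$ \emph{good} if $|c|\le\ell$ and $X_c\ge t^{-10}$. Given $X_u$, the children of $u$ with mass below $x$ have expected total mass at most $D_0x$. This is immediate on the regular tree. Under uniform attachment it follows from \eqref{eq:intensity}, which then holds at the root as well. By \eqref{eq:top}, the expected total mass of the nodes of $\partial A$ that are not good is at most
\[
t^8(2/3)^{\ell-1}+4D_0t^{-2}.
\]
This is summable in $t$, so the total mass of the good nodes tends to one almost surely.

Almost surely, for all large $t$, every good node satisfies $p(c)\ge X_c^{|c|}/Z\ge t^{-10\ell}/Z\ge e^{-t^{1/3}}$. For $v\succeq c$ we have $p(v)\ge p(c)\prod_{c\prec z\preceq v}X_z$. Hence, for all large $t$,
\[
N(e^{-t})\ge\sum_{c\text{ good}}Y_c(s_c,t-t^{1/3}).
\]
We have $M(t-t^{1/3})\sim M(t)$. By Lemma~\ref{lem:mean}, the conditional mean of the right side given $\mathcal H$ is $(1+o(1))M(t)\sum_{c\text{ good}}X_c$. By Lemma~\ref{lem:moments}, its conditional variance is at most $Ct^{-3}M(t)^2$. Chebyshev's inequality and the Borel--Cantelli lemma show that the right side is almost surely $(1+o(1))M(t)$.
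\end{proof}

\section{Proof of Proposition~\ref{prop:pa}}\label{sec:pa-count}

\begin{proof}
Fix $q\ge1$. For a node $u$ of $\T_n$, define
\[
H_{n,u}=\sup_{x>0}x^\gamma\,\#\{i:n_{ui}\ge xn_u\},\qquad W_n=\sum_uH_{n,u}\bigl(X_{n,u}\,p_n(u)\bigr)^\gamma .
\]
Define $H_u$ and $W$ in the same way from the limiting masses and $p$. The size $n_u$ is determined by the restaurants at the strict ancestors of $u$. Given those restaurants, the subtree of $u$ is generated by sending $n_u-1$ customers into the restaurants at and below $u$. The bounds in Steps 1 and 2 are conditional on $n_u=m$, and they are uniform in $m$ and $u$.

\emph{Step 1: $\|H_{n,u}\|_q\le C$.} We may assume $m\geq2$. Let $\Lambda_\ell$ be the number of tables occupied by the first $\ell$ customers at $u$, and write $\theta=\theta_u>-\gamma$. The process
\[
(\Lambda_\ell+\theta/\gamma)\prod_{j=1}^{\ell-1}\Bigl(1+\frac\gamma{j+\theta}\Bigr)^{-1}
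\]
is a positive martingale, and the product is of order $\ell^{-\gamma}$. The martingale is bounded in every $L^q$ by the result quoted before \eqref{eq:Delta}. By Doob's inequality, $\Lambda_*=\sup_\ell\Lambda_\ell/\ell^\gamma$ has all moments.

Let $\mathcal S$ be the multiset of table sizes of the $m-1$ customers. Fix $x\in(0,1]$ and put $\ell=\min(\lceil1/x\rceil,m-1)\le2/x$. By exchangeability, $\E[\Lambda_\ell\mid\mathcal S]$ is the expected number of tables met by a uniform sample of $\ell$ customers drawn without replacement. Such a sample misses a given table of size at least $xm$ with probability at most $1/e$. Therefore
\[
\tfrac12\#\{i:n_{ui}\ge xm\}\le\E[\Lambda_\ell\mid\mathcal S]\le(2/x)^\gamma\,\E[\Lambda_*\mid\mathcal S].
\]
So $H_{n,u}\le4\,\E[\Lambda_*\mid\mathcal S]$, and Jensen's inequality completes the step.

\emph{Step 2: one generation.} For $\zeta\ge2\gamma$,
\[
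\sum_i(n_{ui}/m)^\zeta=\int_0^1\zeta x^{\zeta-1}\#\{i:n_{ui}\ge xm\}\,dx\le\frac\zeta{\zeta-\gamma}H_{n,u}\le2H_{n,u},
\]
so this sum has $L^q$ norm at most $C$. For $\zeta\ge2$, it has $L^q$ norm at most some $\rho<1$. Indeed, $\sum_i(n_{ui}/m)^2<1$ for each $m$, and as $m\to\infty$ this variable converges in law to $\sum_iP_{ui}^2$, which is almost surely less than one.

\emph{Step 3: all generations.} Let $v_0=\rt,v_1,\ldots,v_k=v$ be the path to $v$. The nodes on it with $X_{n,v_j}>1/2$ form an initial segment. Apply \eqref{eq:ratio} from the last node of that segment, where $p_n\le1$, to obtain
\[
p_n(v)\le\prod_{j=1}^k\min(1,2X_{n,v_j}).
\]
Choose an integer $r$ with $\gamma(r+1)\ge2$, and keep only the last $\min(r,k)$ factors. Then
\[
\bigl(X_{n,v}\,p_n(v)\bigr)^\gamma\le2^{r\gamma}\prod_{j=1}^k\Bigl(\frac{n_{v_j}}{n_{v_{j-1}}}\Bigr)^{\zeta_j},\qquad\zeta_j=\gamma\bigl(1+\min(r,k-j+1)\bigr).
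\]
Every $\zeta_j$ is at least $2\gamma$, and all but at most $r$ of them are at least $2$.

Condition on the sizes of the subtrees of the children of a node. By Minkowski's inequality, a weighted sum of variables attached to these subtrees has conditional $L^q$ norm at most the sum of the weights times the largest of their conditional norms. Apply this in each generation, from the last to the first, and use Steps 1 and 2. We obtain
\[
\Bigl\|\sum_{|v|=k}H_{n,v}\bigl(X_{n,v}\,p_n(v)\bigr)^\gamma\Bigr\|_q\le C\rho^k,\qquad\Bigl\|\sum_{|v|=k}X_{n,v}^2\Bigr\|_q\le\rho^k .
\]
Summing over $k$ shows that $W_n$ and $\sum_vX_{n,v}^2$ are bounded in $L^q$.

\emph{Step 4: counting.} If $X_{n,ui}\le1/2$ and $p_n(ui)\ge\tau$, then $2X_{n,ui}\,p_n(u)\ge\tau$ by \eqref{eq:ratio}. Hence
\begin{equation}\label{eq:children}
\tau^\gamma\,\#\{i:X_{n,ui}\le1/2,\ p_n(ui)\ge\tau\}\le2^\gamma H_{n,u}\bigl(X_{n,u}\,p_n(u)\bigr)^\gamma .
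\end{equation}
At most $4\sum_vX_{n,v}^2$ nodes have $X_{n,v}>1/2$, and $N_n(\tau)=0$ for $\tau>1$. Thus $Q_n\le4\sum_vX_{n,v}^2+2^\gamma W_n$, and $Q_n$ is bounded in $L^q$.

Pointwise convergence of the masses and of $p_n$ gives $H_u\le\liminf_nH_{n,u}$, $W\le\liminf_nW_n$ and $Q\le\liminf_nQ_n$. By Fatou's lemma, $H_u$, $W$ and $Q$ have all moments.

Finally, $p(ui)\ge\tau$ if and only if $X_{ui}\ge\tau/(p(u)+\tau)$. By \eqref{eq:Delta}, for each $u$,
\[
\tau^\gamma\,\#\{i:p(ui)\ge\tau\}\to p(u)^\gamma\Delta_u\qquad\text{as }\tau\to0 .
\]
The finitely many nodes of mass greater than $1/2$ do not affect $\lim_{\tau\to0}\tau^\gamma N(\tau)$. For the other nodes, \eqref{eq:children} holds for the limiting quantities by the same proof, and its right side has sum $2^\gamma W<\infty$ over $u$. Dominated convergence gives $\tau^\gamma N(\tau)\to S$.
\end{proof}

\section{The constant for linear preferential attachment}\label{sec:constant}

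Let $\gamma=1/2$. We show that $\E S^2=\frac2\pi e^{\pi/2}$.

We first remove the normalizing constant $Z$. Put $\Delta_{n,v}=\deg(v,\T_n)/\sqrt{\pi n}$, and let $f\geq0$ be continuous with compact support in $(0,1]^2\times[0,\infty)^2$. Apply \eqref{eq:bayes} to
\[
g(\T_n,u)=\sum_vf\bigl(p_n(u),p_n(v),\Delta_{n,u},\Delta_{n,v}\bigr).
\]
The number of nonzero terms is bounded by a constant depending only on $f$. By Lemma~\ref{lem:limit}, \eqref{eq:Delta} and bounded convergence,
\[
\E\sum_{u,v}p(u)f\bigl(p(u),p(v),\Delta_u,\Delta_v\bigr)=\E\sum_vf\bigl(p(\rt),p(v),\Delta_\rt,\Delta_v\bigr).
\]
Both sides are integrals of $f$ against Radon measures, so the identity extends to all measurable $f\ge0$. The choice $f(x,x',y,y')=\sqrt{x'/x}\,yy'$ gives
\begin{equation}\label{eq:S2}
\E S^2=\sum_{k\ge0}\E\Bigl[\Delta_\rt\sum_{|v|=k}\sqrt{w(v)}\,\Delta_v\Bigr].
\end{equation}

For $u\neq\rt$, \eqref{eq:intensity} says that, given $X_u=x$, the masses of the children of $u$ have intensity $\frac12x^{1/2}y^{-3/2}\,dy$ on $(0,x)$. By \eqref{eq:Delta}, with domination by $H_u$, it follows that $\E[\Delta_u\mid X_u]=X_u^{1/2}$.

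At the root, $P_1=V_1$ has density $\pi^{-1}x^{-1/2}(1-x)^{-1/2}$. The variables $V_2,V_3,\ldots$ have the law of $V_{u1},V_{u2},\ldots$ at a node $u\ne\rt$. Hence $\E[\Delta_\rt\mid V_1]=(1-V_1)^{1/2}$. Since $P_1$ is a size-biased pick and $\Delta_\rt$ does not depend on the order of the $P_i$, for every $h\geq0$,
\begin{equation}\label{eq:palm}
\E\Bigl[\Delta_\rt\sum_ih(P_i)\Bigr]=\E\Bigl[\Delta_\rt\frac{h(V_1)}{V_1}\Bigr]=\frac1\pi\int_0^1h(x)\,x^{-3/2}\,dx .
\end{equation}
Take $h=\sqrt y\,\ind_{[y,1]}$ and let $y\to0$, with domination by $H_\rt^2$. This gives $\E\Delta_\rt^2=2/\pi$, which is the term $k=0$ of \eqref{eq:S2}.

For $k\ge1$, use \eqref{eq:palm} in the first generation and the intensity above in the later ones. The $k$th term of \eqref{eq:S2} equals
\begin{align*}
&\int_{1>x_1>\cdots>x_k>0}\frac{x_1^{-3/2}}\pi\,\prod_{j=2}^k\frac{x_{j-1}^{1/2}\,x_j^{-3/2}}2\;\cdot x_k^{1/2}\prod_{j=1}^k\sqrt{\frac{x_j}{1-x_j}}\;dx_1\cdots dx_k\\
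&\qquad=\frac{2^{1-k}}{\pi\,k!}\Bigl(\int_0^1\frac{dx}{\sqrt{x(1-x)}}\Bigr)^k=\frac2\pi\cdot\frac{(\pi/2)^k}{k!}.
\end{align*}
Summing over $k\ge0$ gives $\E S^2=\frac2\pi e^{\pi/2}$, which completes the proof of Theorem~\ref{thm:pa}. \qed

\end{document}
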